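\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{dfn}{Definition}
\newtheorem{asu}{Assumption}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Speed and the Logarithmic Delay of Two-sex Invasions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spread of a population whose females and males disperse differently and must meet in order to reproduce. Such a model has no linearization at low density. Following the approach of Fritsch, Villemonais and Zalduendo to bisexual Galton-Watson processes, we work with a concave operator instead, and describe its action on exponential profiles by concave Perron-Frobenius theory. We prove the formula for the invasion speed conjectured by Miller, Shaw, Inouye and Neubert, for any finite number of types and any superadditive mating rule, both for their integrodifference equation and for the bisexual branching random walk. Under a non-degeneracy condition, we then locate the front in both models up to an error of order one. It lags by $\frac{3\beta}{2s}\log n$, where Bramson's classical correction corresponds to $\beta=1$. The factor $\beta$ is explicit, measures the curvature of the mating function, and can take any value in $[1,+\infty)$.
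\end{abstract}

\maketitle

\section{Introduction}

The speed of an asexual invasion is given by a classical formula. If each individual has on average $\lambda>1$ children, whose displacements have moment generating function $M$, the population spreads at speed $\inf_{\theta>0}\theta^{-1}\log(\lambda M(\theta))$. This was proved by Hammersley, Kingman and Biggins \cite{Ha,Ki,Bi} for branching random walks, and by Weinberger \cite{We} and Lui \cite{Lui} for integrodifference equations.

In many species, however, one sex disperses farther than the other, and mates are scarce at the front. Miller, Shaw, Inouye and Neubert \cite{MSIN} modelled this by a two-sex integrodifference equation. In terms of the density $u_n$ of couples, such a model reads
\begin{equation}\label{eq:intro}
u_{n+1}=\psi(f_n,m_n)\,g(f_n+m_n),\qquad f_n=v_f\,k_f*u_n,\qquad m_n=v_m\,k_m*u_n .
\end{equation}
Here $v_f,v_m$ are the mean numbers of daughters and sons of a couple, $k_f,k_m$ are their dispersal kernels, $g\le g(0)=1$ accounts for competition, and $\psi$ is a \emph{mating function}.

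\begin{example}
Usual mating functions are the harmonic mean $2fm/(f+m)$ and its weighted versions, which are the choice made in \cite{MSIN}, the geometric mean $\sqrt{fm}$, and the minimum $\min\{f,m\}$.
\end{example}

On the basis of an exponential ansatz and of simulations, it was conjectured in \cite{MSIN} that a localized population spreads at speed
\begin{equation}\label{eq:conj}
c^*=\inf_{\theta>0}\frac1\theta\log\psi\bigl(v_fM_f(\theta),v_mM_m(\theta)\bigr),
\end{equation}
where $M_f,M_m$ are the moment generating functions of the kernels. Two-sex invasions have since been studied experimentally and numerically (see \cite{MI,SKN}), and persistence in a bounded habitat has been treated rigorously by means of homogeneous operators \cite{JST}. To our knowledge, \eqref{eq:conj} has not been proved. The obstacle is that $\psi$ is homogeneous of degree one, so that \eqref{eq:intro} remains nonlinear however small $u_n$ is. The method of \cite{We,Lui} needs a linear lower bound that is nearly sharp at low density. Here the best lower bound by a convolution has kernel $\psi(v_fk_f,v_mk_m)$. It describes a population in which only siblings mate, and for the harmonic mean it has a strictly smaller growth rate as soon as $k_f\neq k_m$. In the stochastic version of the model, the corresponding obstacle is the loss of the branching property.

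Without space, the latter difficulty is that of the bisexual Galton-Watson process \cite{Da,DHT}. Fritsch, Villemonais and Zalduendo \cite{FVZ} overcame it in the multi-type case with the following idea. Superadditivity of the mating function produces a concave homogeneous operator. Its iterates bound the mean of the process from above, they describe large populations through a law of large numbers, and their growth rate is an eigenvalue provided by the concave Perron-Frobenius theorem of Krause \cite{Kr}.

We use this idea to prove the conjecture, for the equation (Theorem~\ref{thm:speed}) and for the particle system (Theorem~\ref{thm:speedBRW}), with finitely many types and without moment assumptions on the kernels. We also obtain the next term (Theorems~\ref{thm:delay} and~\ref{thm:delayBRW}). For an asexual population, the front is at $c^*n-\frac3{2s}\log n+O(1)$, where $s$ is the minimizing value of $\theta$. This goes back to Bramson \cite{Br}; see \cite{AR,HS,Ai} for branching random walks, \cite{HNRR,Gr} for deterministic equations, and \cite{EvS} for the universality of the constant $3/2$. Other constants are known to arise from time inhomogeneity \cite{FZ} or from competition that fades very slowly \cite{BHR,BH}. We show that mating alone changes the constant: the front is at
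\[
c^*n-\frac{3\beta}{2s}\log n+O(1),
\]
for an explicit $\beta\ge1$. The reason is that, at the leading edge, it is the power $1/\beta$ of the tilted density that obeys the heat equation.

Besides \cite{FVZ}, we borrow three classical devices: comparison with a heat equation absorbed on a moving boundary \cite{HNRR}, first moment bounds below a curved barrier \cite{Br}, and test functions perturbed by correctors \cite{Ev}.

Section~\ref{sec:main} contains the models, the results and examples. Theorem~\ref{thm:speed} is proved in Section~\ref{sec:exp} and Theorem~\ref{thm:speedBRW} in Section~\ref{sec:LLN}. In Section~\ref{sec:second} we expand the concave operator to second order and build sharp super- and subsolutions, from which Theorems~\ref{thm:delay} and~\ref{thm:delayBRW} are deduced in Section~\ref{sec:delay}.

\medskip
Notation: Vectors are rows, and inequalities between them, strict or not, hold in every coordinate. We write $\one=(1,\dots,1)$, $|\cdot|$ for the $\ell^1$ norm, and $S^*=\{\zeta\in\RR^p:\zeta>0,\ |\zeta|=1\}$. The letter $C$ denotes a positive constant that may change from line to line.

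\section{Model description and main results}\label{sec:main}

\subsection{Model description}
There are $p$ types of couples and $q$ types of individuals, sex being part of the type. A couple of type $i$ has on average $\VV_{ij}$ children of type $j$, and such a child makes a jump with law $k_j$. Mating is described by a function $\psi:\RR_+^q\to\RR_+^p$ which is superadditive and positively homogeneous:
\[
\psi(w+w')\ge\psi(w)+\psi(w'),\qquad \psi(aw)=a\psi(w)\quad(a\geq0).
\]
Thus $\psi$ is concave, non-decreasing and continuous on $(0,\infty)^q$, and $\psi(w)\ge(\min_jw_j)\psi(\one)$. For $u:\RR\to\RR_+^p$ we set, whenever the integrals are finite,
\[
\DD u(x)_j=\int (u(x-h)\VV)_j\,k_j(dh),\qquad \MM u(x)=\psi(\DD u(x)).
\]
The operator $\MM$ is concave, non-decreasing and positively homogeneous, and it commutes with translations. We consider two models.

\smallskip
\emph{The integrodifference equation.} The habitat is $\RR$ and
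\begin{equation}\label{eq:IDE}
u_{n+1}(x)=F(\DD u_n(x)),\qquad\text{where}\quad g(|w|)\psi(w)\le F(w)\le\psi(w).
\end{equation}
The function $F$ is bounded and measurable, and $g:\RR_+\to(0,1]$ is non-increasing with $g(0+)=1$. We do not ask $F$ to be monotone. For instance, $F(w)=\psi(w)/(1+|w|)$ and $F(w)=\psi(w)e^{-|w|}$ are allowed. The initial condition $u_0\ge0$ is bounded, compactly supported and not almost everywhere zero.

\smallskip
\emph{The bisexual branching random walk.} The habitat is $\ZZ$, and $Z_n(x)\in\NN^p$ counts the couples at $x$ in generation $n$. Independently of the others, each couple of type $i$ has a brood distributed as $(V_{ij})_{j\le q}$, with $\EE V_{ij}=\VV_{ij}$. The children jump independently. If $W_{n+1}(x)\in\NN^q$ counts those who land at $x$, then
\[
Z_{n+1}(x)=\xi(W_{n+1}(x)),
\]
where $\xi:\NN^q\to\NN^p$ is superadditive. As in \cite{FVZ}, Fekete's lemma defines
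\begin{equation}\label{eq:fekete}
\psi(w)=\lim_{r\to\infty}\frac{\xi(\lfloor rw\rfloor)}r,
\end{equation}
which we assume finite. This function is superadditive and homogeneous, and $\xi\le\psi$ on $\NN^q$. The initial configuration is deterministic, finite and non-empty. We write $\mathcal S=\{\forall n,\ Z_n\ne0\}$ for the survival event and $X_n=\max\{x:Z_n(x)\neq0\}$, with $\max\emptyset=-\infty$.

\begin{asu}\label{asu:main}
We assume throughout that:
\begin{enumerate}
\item All entries of $\VV$ are positive and finite, and $\psi(\one)>0$.
\item Each $k_j$ is a symmetric probability measure with a positive continuous density, with respect to the Lebesgue measure on $\RR$ or to the counting measure on $\ZZ$.
\item For the branching random walk: if jumps are suppressed, then, starting from one couple of any type, the number of couples exceeds any given value with positive probability.
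\end{enumerate}
\end{asu}

The last condition holds, for example, if every couple can have a brood that forms two couples.

We use the following result of Krause \cite[Section 4]{Kr}, also recalled in \cite{FVZ}. \emph{Let $M:\RR_+^p\to\RR_+^p$ be concave and positively homogeneous, with $M(v)>0$ for all $v\ne0$. Then there is a unique pair $(\lambda,\zeta)\in(0,\infty)\times S^*$ such that $M(\zeta)=\lambda\zeta$, and $\lambda=\lim_n|M^n(v)|^{1/n}$ for all $v\neq0$.}

For $\theta\in\RR$ and $R\in[1,\infty]$, let $M_{j,R}(\theta)=\int_{[-R,R]}e^{\theta h}k_j(dh)$ and $M_j=M_{j,\infty}$. When these numbers are finite, Krause's theorem applies to
\[
\MM_{\theta,R}(v)=\psi\Bigl(\bigl((v\VV)_j\,M_{j,R}(\theta)\bigr)_{j\le q}\Bigr),\qquad v\in\RR_+^p,
\]
and gives eigenelements $(\lambda_R(\theta),\zeta_R(\theta))$, with $\lambda_R(\theta)$ non-decreasing in $R$. We define
\begin{equation}\label{eq:cstar}
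\Lambda(\theta)=\lim_{R\to\infty}\log\lambda_R(\theta)\in\RR\cup\{+\infty\},\qquad \lambda^*=e^{\Lambda(0)},\qquad c^*=\inf_{\theta>0}\frac{\Lambda(\theta)}\theta .
\end{equation}
If all the $M_j(\theta)$ are finite, then $\Lambda(\theta)=\log\lambda_\infty(\theta)$, because $(1-\eps)\MM_{\theta,\infty}\le\MM_{\theta,R}\le\MM_{\theta,\infty}$ for large $R$. For $p=1$ and $q=2$, \eqref{eq:cstar} is \eqref{eq:conj}, with $\psi$ extended to infinite arguments by monotonicity.

The number $\lambda^*$ is the eigenvalue that decides extinction in the non-spatial model of \cite{FVZ}. \emph{We assume from now on that $\lambda^*>1$.} By symmetry of the kernels, $\Lambda\ge\Lambda(0)>0$. Moreover $\Lambda(\theta)\ge\theta-C$ for $\theta>0$, so that $c^*\in(0,+\infty]$.

\subsection{Main results}
The first two theorems establish the conjectured speed.

\begin{thm}[Invasion speed]\label{thm:speed}
Let $(u_n)$ solve \eqref{eq:IDE}. Then
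\[
\inf_{n\ge1}\ \inf_{|x|\le cn}\ \min_i u_n(x)_i>0\quad\text{if }0\le c<c^*,\qquad
\lim_{n\to\infty}\sup_{|x|\ge cn}|u_n(x)|=0\quad\text{if }c>c^*.
\]
\end{thm}

\begin{thm}[Speed of the rightmost couple]\label{thm:speedBRW}
For the bisexual branching random walk, $\PP(\mathcal S)>0$, and $X_n/n\to c^*$ almost surely on $\mathcal S$.
\end{thm}

The second order term requires some regularity.

\begin{asu}\label{asu:second}
We assume that:
\begin{enumerate}
\item The infimum defining $c^*$ is attained at a unique point $s>0$, and all the $M_j$ are finite in a neighbourhood of $s$.
\item With $\zeta^*=\zeta_\infty(s)$, the function $\psi$ is $C^3$ near $w^*=((\zeta^*\VV)_jM_j(s))_{j\le q}$, and $\Lambda''(s)>0$.
\item For some $\nu>0$, we have $g(t)\ge1-Ct^\nu$ in the case of the equation, and $\xi(w)\ge(1-C(\min_jw_j)^{-\nu})\psi(w)$ for all $w\ge\one$ in the case of the branching random walk.
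\end{enumerate}
\end{asu}

The smoothness of $\psi$ implies that of $\Lambda$ near $s$ (Lemma~\ref{lem:correctors}). The condition on $\xi$ holds for $\xi=\lfloor\psi\rfloor$. By Euler's identity,
\[
\Pi(l;i,dx)=\frac{\zeta^*_i}{\zeta_l^*}\sum_{j=1}^q\partial_j\psi_l(w^*)\,\VV_{ij}\,e^{sx-\Lambda(s)}k_j(dx)
\]
is, for each type $l$, a probability distribution of a new type $i$ and of a jump $x$. Let $S_n$ be the sum of the first $n$ jumps of this Markov chain, and set
\begin{equation}\label{eq:beta}
\sigma^2=\lim_{n\to\infty}\frac{\operatorname{Var}(S_n)}n,\qquad \beta=\frac{\sigma^2}{\Lambda''(s)},\qquad x_n^*=c^*n-\frac{3\beta}{2s}\log n .
\end{equation}
We shall see that concavity gives $\beta\ge1$, and that $\beta=1$ when $\psi$ is linear near $w^*$.

\begin{thm}[Logarithmic delay and shape of the front]\label{thm:delay}
Let $(u_n)$ solve \eqref{eq:IDE}, under Assumption~\ref{asu:second}. There is a constant $C$ such that, for all $n\ge1$ and $i\le p$,
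\begin{align*}
u_n(x)_i&\ge C^{-1}&&\text{for }|x|\le x_n^*,\\
u_n(x_n^*+y)_i&\le C(1+y)^\beta e^{-sy}&&\text{for }y\ge0,\\
u_n(x_n^*+y)_i&\ge C^{-1}(1+y)^\beta e^{-sy}&&\text{for }0\le y\le\sqrt n .
\end{align*}
\end{thm}

\begin{thm}[Tightness of the rightmost couple]\label{thm:delayBRW}
For the bisexual branching random walk, under Assumption~\ref{asu:second}, the sequence $(X_n-x_n^*)_{n\ge1}$ is tight under $\PP(\,\cdot\mid\mathcal S)$.
\end{thm}

We do not prove convergence to a travelling wave, nor convergence in law of $X_n-x_n^*$.

\subsection{Examples}
We take $p=1$, $q=2$ and $\VV=(v_f,v_m)$. Then $\Pi$ is a mixture of the two tilted kernels, with weights $\alpha_j=w_j^*\partial_j\psi(w^*)/\psi(w^*)$. Writing $\Lambda_j=\log M_j$, we get
\[
\sigma^2=\alpha_f\Lambda_f''(s)+\alpha_m\Lambda_m''(s)+\alpha_f\alpha_m\bigl(\Lambda_f'(s)-\Lambda_m'(s)\bigr)^2 .
\]

\begin{example}[Harmonic mean and Laplace kernels]
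Let $\psi(f,m)=(a/f+b/m)^{-1}$, and let $k_j$ have density $e^{-|x|/d_j}/(2d_j)$, with $d_f\le d_m$. Set $\alpha=a\lambda^*/v_f\in(0,1)$ and $d^2=\alpha d_f^2+(1-\alpha)d_m^2$. Since $1/M_j(\theta)=(1-d_j^2\theta^2)_+$, we have $\lambda^*e^{-\Lambda(\theta)}=\max\{1-d^2\theta^2,\ \alpha(1-d_f^2\theta^2),\ 0\}$, and hence
\[
c^*=\min\bigl\{d\,\bar c(\lambda^*),\ d_f\,\bar c(\lambda^*/\alpha)\bigr\},\qquad \bar c(\lambda)=\inf_{0<r<1}\frac1r\log\frac\lambda{1-r^2}.
\]
For large $d_m$ the second term is the smaller one, and it comes from a value of $\theta$ at which $M_m$ is infinite. Such values must therefore be included in \eqref{eq:conj}. This regime is covered by Theorem~\ref{thm:speed}, but not by Theorem~\ref{thm:delay}.

When the first term is strictly smaller, as happens for moderate $d_m/d_f$, we have $d_ms<1$ and conditions (1) and (2) of Assumption~\ref{asu:second} hold. Differentiating $\Lambda$ twice gives $\sigma^2-\Lambda''(s)=2\alpha_f\alpha_m(\Lambda_f'(s)-\Lambda_m'(s))^2$, whence
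\[
\beta=1+\frac{4\alpha(1-\alpha)\,s^2\,(d_m^2-d_f^2)^2}{d^2(1+d^2s^2)(1-d_f^2s^2)(1-d_m^2s^2)} .
\]
Thus $\beta>1$ whenever $d_f\ne d_m$. The population has the same speed as an asexual one with growth rate $\lambda^*$ and dispersal distance $d$, but falls behind it by an unbounded amount.
\end{example}

\begin{example}[Geometric mean and Gaussian kernels]
Let $\psi(f,m)=\sqrt{fm}$, and let the kernels be Gaussian with variances $\sigma_f^2,\sigma_m^2$. Then $\Lambda(\theta)=\log\lambda^*+(\sigma_f^2+\sigma_m^2)\theta^2/4$ and
\[
\beta=1+2\log\lambda^*\,\Bigl(\frac{\sigma_f^2-\sigma_m^2}{\sigma_f^2+\sigma_m^2}\Bigr)^2,
\]
which takes every value in $[1,\infty)$.
\end{example}

\begin{rem}
Some condition on the supports of the kernels is necessary. In the last example, replace $k_m$ by the uniform law on $[-1,1]$. The speed is then at most $1$, whereas \eqref{eq:conj} is at least $\sigma_f\sqrt{\log\lambda^*}$.
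\end{rem}

\section{Exponential profiles and proof of Theorem~\ref{thm:speed}}\label{sec:exp}

\subsection{Action of $\MM$ on exponential profiles}
This subsection applies to both habitats. Let $\underline v$ be the smallest entry of $\VV$, so that $\zeta\VV\ge\underline v\one$ for $\zeta\in S^*$. We begin with the upper bound.

\begin{lem}\label{lem:upper}
If $\Lambda(\theta)<\infty$, there is $\zeta\in S^*$ such that any bounded $u$ with $u(x)\le e^{-\theta x}\zeta$ for all $x$ satisfies $\MM u(x)\le e^{\Lambda(\theta)-\theta x}\zeta$ for all $x$.
\end{lem}

\begin{proof}
The eigenvalue equation gives $\zeta_R(\theta)\ge e^{-\Lambda(\theta)}\,\underline v\,\min_jM_{j,1}(\theta)\,\psi(\one)$. Hence $\zeta_R(\theta)$ has a limit point $\zeta\in S^*$ as $R\to\infty$. For $R\le R'<\infty$ we have $\MM_{\theta,R}(\zeta_{R'}(\theta))\le e^{\Lambda(\theta)}\zeta_{R'}(\theta)$, and so $\MM_{\theta,R}(\zeta)\le e^{\Lambda(\theta)}\zeta$. The vector $w=e^{\theta x}\DD u(x)$ is finite and $w_j\le(\zeta\VV)_jM_j(\theta)$. Given $\eps\in(0,1)$, it follows that $(1-\eps)\psi(w)\le\MM_{\theta,R}(\zeta)$ for large $R$, which proves the lemma.
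\end{proof}

For the lower bound, we join exponential profiles of all decay rates into one compactly supported profile.

\begin{dfn}
A vector $\zeta\in S^*$ is \emph{$(c,\theta)$-expanding} if $\MM_{\theta,R}(\zeta)>e^{c\theta}\zeta$ for some finite $R$.
\end{dfn}

\begin{lem}\label{lem:selection}
The set of $(c,\theta)$-expanding vectors is convex. If $\Lambda(\theta)>c\theta$ for all $\theta$ in an open set $O$, there is a continuous map $\zeta:O\to S^*$ such that $\zeta(\theta)$ is $(c,\theta)$-expanding for all $\theta\in O$.
\end{lem}

\begin{proof}
Convexity holds because $\MM_{\theta,R}$ is concave and increases with $R$. If $\theta_0\in O$ and $R$ is large, the eigenvector $\zeta_R(\theta_0)$ is $(c,\theta)$-expanding for $\theta=\theta_0$, hence for all $\theta$ near $\theta_0$. We glue these vectors with a partition of unity.
\end{proof}

The next lemma is local. It also shows that a steep profile may be cut off on its low side.

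\begin{lem}\label{lem:local}
For each $c\ge0$ there is $\Theta\geq1$ with the following property. Let $J\subset\RR$ be compact, and let $\zeta:J\to S^*$ be continuous, each $\zeta(\theta)$ being $(c,\theta)$-expanding. There are $\eps\in(0,1]$ and $r\ge2$ such that, for all $\theta\in J$ and $y\in\RR$,
\[
u(y+h)\ge e^{-\eps-\theta h}\zeta(\theta)\ \text{ for all }h\in H_\theta\quad\Longrightarrow\quad \MM u(y+c)\ge e^\eps\zeta(\theta),
\]
where $H_\theta=[-r,r]$ if $|\theta|<\Theta$, $H_\theta=[-2,-1]$ if $\theta\ge\Theta$, and $H_\theta=[1,2]$ if $\theta\le-\Theta$.
\end{lem}

\begin{proof}
Let $\kappa>0$ be the smallest of the numbers $k_j([c+1,c+2])$ and $k_j([c-2,c-1])$. If $|\theta|\ge\Theta$, the hypothesis gives $\DD u(y+c)\ge e^{\Theta-1}\kappa\underline v\one$. It suffices to choose $\Theta$ such that $e^{\Theta-1}\kappa\underline v\,\psi(\one)\ge e\one$.

The sets $\{\theta\in J:\MM_{\theta,R}(\zeta(\theta))>e^{c\theta}\zeta(\theta)\}$ are open in $J$, increase with $R$ and cover $J$. By compactness there are $R\ge2$ and $\eps\in(0,1]$ with $\MM_{\theta,R}(\zeta(\theta))\ge e^{c\theta+2\eps}\zeta(\theta)$ on $J$. Take $r=R+c$. For $|\theta|<\Theta$, the hypothesis gives $\MM u(y+c)\ge e^{-\eps-c\theta}\MM_{\theta,R}(\zeta(\theta))\ge e^\eps\zeta(\theta)$.
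\end{proof}

\begin{prop}\label{prop:bump}
Let $0\le c<c^*$. There are $\eps>0$, $L\ge1$ and a function $U$, positive and continuous on $[-L,L]$ and zero elsewhere, such that $\MM U(\cdot+c)\ge e^\eps U$.
\end{prop}

\begin{proof}
We have $\Lambda(\theta)>c\theta$ for all $\theta\in\RR$. Take $\zeta$ from Lemma~\ref{lem:selection}, and $\eps,r$ from Lemma~\ref{lem:local} with $J=[-2\Theta,2\Theta]$. For $|y|\le L$, set $U(y)=e^{-\Theta y^2/L}\zeta(2\Theta y/L)$. Fix such a $y$ and let $\theta=2\Theta y/L$. If $L\ge2r$, then $y+H_\theta\subset[-L,L]$, and for $h\in H_\theta$,
\[
e^{\Theta y^2/L}U(y+h)=e^{-\theta h-\Theta h^2/L}\,\zeta(\theta+2\Theta h/L).
\]
For $L$ large this is at least $e^{-\eps-\theta h}\zeta(\theta)$, uniformly in $y$ and $h$. We conclude by Lemma~\ref{lem:local} and homogeneity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:speed}}
Equation \eqref{eq:IDE} need not satisfy a comparison principle. The following lemma takes its place.

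\begin{lem}\label{lem:fill}
Let $(u_n)$ solve \eqref{eq:IDE}.
\begin{enumerate}[(i)]
\item For all $r,m>0$ there is $m'>0$ such that, for all $n$ and $x$, $\int_{x-r}^{x+r}|u_n|\ge m$ implies $u_{n+1}(x)\ge m'\one$. In particular, each $u_n$ with $n\ge1$ is bounded below on compact sets by a positive vector.
\item Let $c$ and $U$ be as in Proposition~\ref{prop:bump}. If $a>0$ is small enough, then for all $n$ and $y$, $u_n\ge aU(\cdot-y)$ implies $u_{n+1}\ge aU(\cdot-y-c)$.
\item If $(y_n)_{n\ge1}$ has bounded increments and $\inf_{n\ge1}\int_{y_n-r}^{y_n+r}|u_n|>0$ for some $r$, then $\inf_{n\ge1}\inf_{0\le x\le y_n}\min_iu_n(x)_i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The $u_n$ are uniformly bounded, so $u_{n+1}\ge C^{-1}\MM u_n$. As the densities of the kernels are bounded below on $[-r,r]$, this gives (i).

For (ii), choose $\eps'>0$ with $g(\eps')\ge e^{-\eps}$. If $|\DD u_n(x)|\le\eps'$, then $u_{n+1}(x)\ge e^{-\eps}\MM u_n(x)\ge aU(x-y-c)$. Suppose now that $|\DD u_n(x)|>\eps'$. For some $r$ independent of $n$ and $x$, the jumps longer than $r$ contribute at most $\eps'/2$ to $|\DD u_n(x)|$. The densities being bounded on $[-r,r]$, the integral $\int_{x-r}^{x+r}|u_n|$ is bounded below. By (i), $u_{n+1}(x)\ge m'\one$, which is enough if $a\sup|U|\le m'$.

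For (iii), set $y_0=0$ and enlarge $r$ so that the hypothesis covers $n=0$. If $0\le x\le y_n$, there is $k<n$ with $y_k\le x\le y_{k+1}$. Let $U_0$ be the profile of Proposition~\ref{prop:bump} for $c=0$. By (i), $u_{k+1}\ge aU_0(\cdot-x)$ for some small $a>0$ independent of $k$ and $x$. By (ii), this inequality persists until time $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
By reflection it suffices to consider $x\ge0$. If $c<c^*$, parts (i) and (ii) of Lemma~\ref{lem:fill} give $u_n\ge aU(\cdot-cn)$ for all $n\ge1$, and part (iii) applies with $y_n=cn$. If $c>c^*$, choose $\theta>0$ with $\Lambda(\theta)<c\theta$. Since $u_{n+1}\le\MM u_n$, Lemma~\ref{lem:upper} gives $|u_n(x)|\le Ce^{n\Lambda(\theta)-\theta x}$.
\end{proof}

\section{Large populations and proof of Theorem~\ref{thm:speedBRW}}\label{sec:LLN}

Since $\xi$ is non-decreasing, removing couples or children can only decrease all later generations. Let $(\mathcal F_n)$ be the natural filtration. The next lemma is the spatial form of the two comparisons between the process and the concave operator made in \cite{FVZ}.

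\begin{lem}\label{lem:LLN}
\begin{enumerate}[(i)]
\item We have $\EE Z_{n+1}\le\MM(\EE Z_n)$. This remains true if couples are removed at each generation.
\item Assume that the $V_{ij}$ are square integrable. Let $v:\ZZ\to\RR_+^p$ be non-zero and finitely supported, $x\in\ZZ$ and $\eps\in(0,1)$. On the event $\{Z_n\ge v\}$,
\[
\PP\bigl(W_{n+1}(x)\ge(1-\eps)\DD v(x)\mid\mathcal F_n\bigr)\ge1-\frac C{\eps^2\min_j\DD v(x)_j}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\EE(W_{n+1}\mid\mathcal F_n)=\DD Z_n$, so (i) follows from $\xi\le\psi$ and Jensen's inequality. The number $Y$ of children of type $j$ sent to $x$ by a couple of type $i$ located at $x-h$ satisfies $\EE Y^2\le\EE(V_{ij}^2)k_j(\{h\})\le C\,\EE Y$. Given $\mathcal F_n$, the variance of $W_{n+1}(x)_j$ is therefore at most $C\DD Z_n(x)_j$. Chebyshev's inequality and $\DD Z_n\ge\DD v$ give (ii).
\end{proof}

\begin{lem}\label{lem:seed}
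Let $v:\ZZ\to\RR^p_+$ be finitely supported. The event $\{\exists\, n,x:\ Z_n\ge v(\cdot-x)\}$ has positive probability, and occurs almost surely on $\mathcal S$.
\end{lem}

\begin{proof}
Start from one couple and let $N\ge1$. Since $k_j(\{0\})>0$, Assumption~\ref{asu:main}(3) shows that, with positive probability, some generation has $Nq$ couples at one site. As $\VV>0$, these can have $N$ children of each type, who can jump to any prescribed sites. Since every coordinate of $\xi(r\one)$ tends to infinity with $r$, the next generation dominates $v$ with positive probability if $N$ is large. By monotonicity, the conditional probability of our event given $\mathcal F_n$ is thus bounded below by a positive constant on $\{Z_n\ne0\}$. L\'evy's zero-one law concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speedBRW}]
\emph{Step 1. Upper bound.} If $c>c^*$, choose $\theta>0$ with $\Lambda(\theta)<c\theta$. By Lemmas~\ref{lem:upper} and~\ref{lem:LLN}, $\PP(X_n\ge cn)\le C\sum_{x\ge cn}e^{n\Lambda(\theta)-\theta x}$, which is summable in $n$.

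\smallskip\noindent\emph{Step 2. Lower bound.} Let $0\le c<c^*$, and take $\eps$ and $U$ from Proposition~\ref{prop:bump}. Set $v_n=Be^{n\eps/4}U(\cdot-cn)$. We claim that, for $B$ large,
\begin{equation}\label{eq:follow}
Z_0\ge v_0\quad\Longrightarrow\quad\PP(\forall n,\ Z_n\ge v_n)\ge1-C/B .
\end{equation}
By monotonicity we may truncate the $V_{ij}$, at a level high enough for the new operator to satisfy $\MM U(\cdot+c)\ge e^{3\eps/4}U$. The support of $v_{n+1}$ contains a bounded number of sites $x$. At each of them, $\DD v_n(x)/(Be^{n\eps/4})$ lies in a fixed compact subset of $(0,\infty)^q$. By Lemma~\ref{lem:LLN}, on $\{Z_n\ge v_n\}$, we have $W_{n+1}(x)\ge e^{-\eps/4}\DD v_n(x)$ at all these sites, except with conditional probability at most $Ce^{-n\eps/4}/B$.

The convergence in \eqref{eq:fekete} is uniform on compact subsets of $(0,\infty)^q$, because the functions are monotone and the limit is continuous. For large $B$ we thus obtain $Z_{n+1}(x)\ge e^{-\eps/2}\MM v_n(x)\ge v_{n+1}(x)$. Summing over $n$ proves \eqref{eq:follow}.

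By Lemma~\ref{lem:seed} and the strong Markov property, $\PP(\mathcal S)>0$ and $\PP(\mathcal S,\ \liminf X_n/n<c)\le C/B$. We let $B\to\infty$ and then $c\uparrow c^*$.
\end{proof}

\section{Second order analysis of $\MM$}\label{sec:second}

In the rest of the paper Assumption~\ref{asu:second} holds and we write $c=c^*$. Thus $\Lambda(s)=cs$, and $\Lambda(\theta)>c\theta$ for all real $\theta\neq s$.

\subsection{Correctors and expansion of $\MM$}
For a function $\gamma_i(h)$ of a type $i$ and a real number $h$, we write $\Pi[\gamma_i(h)](l)=\sum_i\int\gamma_i(c-x)\,\Pi(l;i,dx)$. The chain of types has positive transition probabilities. We denote its invariant law by $\pi$.

\begin{lem}\label{lem:correctors}
The functions $\Lambda$ and $\zeta_\infty$ are $C^3$ near $s$, the limit $\sigma^2$ exists, and $\beta\ge1$. With $a_i=-(\log\zeta_{\infty,i})'(s)$, there is $\chi\in\RR^p$ such that
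\begin{equation}\label{eq:poisson}
\Pi\bigl[\tfrac12h^2+a_ih+\chi_i\bigr](l)=\chi_l+\tfrac12\sigma^2\qquad\text{for all }l\le p.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $\MM_{s,\infty}$ at $\zeta^*$ is a positive matrix. By Euler's identity, $\zeta^*$ is its Perron vector, so that $e^{\Lambda(s)}$ is a simple eigenvalue. The implicit function theorem and the uniqueness in Krause's theorem give the smoothness. In particular $\Lambda'(s)=c$. Near $s$ we have
\begin{equation}\label{eq:eigen}
\psi(w(\theta))=e^{\Lambda(\theta)-c\theta}\zeta_\infty(\theta),\qquad w(\theta)_j:=e^{-c\theta}M_j(\theta)(\zeta_\infty(\theta)\VV)_j .
\end{equation}
Differentiating once at $s$ gives $\Pi[h+a_i](l)=a_l$. Hence, if $i_n$ is the type of the chain at time $n$, then $cn-S_n+a_{i_n}$ is a martingale. It follows that $\sigma^2$ exists, and that
\[
\sigma^2=\sum_l\pi_l\bigl(\Pi[(h+a_i)^2](l)-a_l^2\bigr)=\sum_l\pi_l\,\Pi[h^2+2a_ih](l).
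\]
The last equality is the solvability condition of the Poisson equation \eqref{eq:poisson}. Differentiating \eqref{eq:eigen} twice, with $a_i'=(\log\zeta_{\infty,i})''(s)$, we get
\[
\Pi[(h+a_i)^2+a_i'](l)+\frac1{\zeta_l^*}D^2\psi_l(w(s))\bigl(w'(s),w'(s)\bigr)=\Lambda''(s)+a_l^2+a_l' .
\]
Averaging over $\pi$ yields
\[
\sigma^2-\Lambda''(s)=-\sum_l\frac{\pi_l}{\zeta_l^*}\,D^2\psi_l(w(s))\bigl(w'(s),w'(s)\bigr),
\]
which is non-negative by concavity, and zero if $\psi$ is linear near $w^*$.
\end{proof}

Fix $\delta>0$ such that $M_j(s+3\delta)<\infty$ for all $j$, and such that $\Lambda$ and $\zeta_\infty$ are $C^3$ on $[s-2\delta,s+2\delta]$. On this interval, $\zeta_\infty(\theta)$ is $(c,\theta)$-expanding for $\theta\ne s$. Using Lemma~\ref{lem:selection} with $O=\RR\setminus\{s\}$ and a convex interpolation, we fix a continuous map $\zeta:\RR\to S^*$ such that $\zeta=\zeta_\infty$ on $[s-\delta,s+\delta]$ and $\zeta(\theta)$ is $(c,\theta)$-expanding for every $\theta\neq s$. To a smooth real function $\varphi$ we associate the profile
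\[
\mathcal U[\varphi](y)_i=\exp\bigl(-sy+\varphi(y)+\chi_i\varphi''(y)\bigr)\,\zeta_i\bigl(s-\varphi'(y)\bigr),
\]
and we set $\mathcal H\varphi=\frac12\bigl(\sigma^2\varphi''+\Lambda''(s)(\varphi')^2\bigr)$.

\begin{lem}\label{lem:expansion}
There is a constant $C$ such that the following holds for all small enough $\eta>0$. Suppose that, on $[y-\eta^{-1/2},y+\eta^{-1/2}]$, we have $u=\mathcal U[\varphi]$ and $|\varphi^{(k)}|\le\eta^k$ for $k=1,2,3$. Then
\[
\MM u(y+c)\ge e^{\mathcal H\varphi(y)-C\eta^3}u(y).
\]
If moreover $|u(y+h)|\le2e^{-sh+\delta|h|}|u(y)|$ for all $h\in\RR$, then $\MM u(y+c)\le e^{\mathcal H\varphi(y)+C\eta^3}u(y)$.
\end{lem}

\begin{proof}
We may assume that $y=0$ and $\varphi(0)=0$. For the lower bound we may also set $u$ to zero outside the interval, so that the additional hypothesis holds in both cases. Let $\theta=s-\varphi'(0)$, $\omega=\varphi''(0)$ and $\gamma_i(h)=\frac12h^2+a_ih+\chi_i$. For $|h|\le\eta^{-1/2}$, Taylor's formula gives
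\[
\log\zeta_i(s-\varphi'(h))-\log\zeta_i(\theta)=(a_i+O(\eta))(\varphi'(h)-\varphi'(0))=a_i\omega h+O(\eta^3(1+|h|)^2).
\]
Expanding $\varphi$ and $\varphi''$ as well, and using $\eta^2h^2\le\eta$, we obtain
\[
u(h)_i=\zeta_i(\theta)e^{-\theta h}\bigl(1+\omega\gamma_i(h)+O(\eta^3(1+|h|)^4)\bigr).
\]
We integrate this against the kernels, with $h=c-x$. Since $\int e^{sx+3\delta|x|}k_j(dx)<\infty$, the range $|h|>\eta^{-1/2}$ contributes $O(\exp(-\delta\eta^{-1/2}))$ to the integral of either side. In the term containing $\omega$, replacing $\theta$ by $s$ costs $O(\eta^3)$. Thus
\[
\DD u(c)_j=w(\theta)_j+\omega\sum_i\zeta_i^*\VV_{ij}\int e^{s(x-c)}\gamma_i(c-x)\,k_j(dx)+O(\eta^3).
\]
We now expand $\psi$ around $w(\theta)$, where its derivative is $D\psi(w^*)+O(\eta)$. By \eqref{eq:eigen},
\[
\MM u(c)_l=\zeta_l(\theta)\exp\bigl(\Lambda(\theta)-c\theta+\omega\,\Pi[\gamma_i(h)](l)+O(\eta^3)\bigr).
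\]
It remains to use \eqref{eq:poisson} and $\Lambda(\theta)-c\theta=\frac12\Lambda''(s)\varphi'(0)^2+O(\eta^3)$.
\end{proof}

\subsection{Two approximate solutions of the heat equation}
If $\varphi(y)=\beta\Phi(\pm y/\sigma)$, the definition of $\beta$ gives
\begin{equation}\label{eq:H}
\mathcal H\varphi=\tfrac\beta2\bigl(\Phi''+(\Phi')^2\bigr).
\end{equation}
We are thus led to the operator $\mathcal R\Phi=\Phi_t-\frac12(\Phi_{zz}+\Phi_z^2)$, which vanishes when $e^\Phi$ solves the heat equation. We perturb the solution $zt^{-3/2}e^{-z^2/2t}$ in both directions. For $t\ge1$ and $A\ge1$, let $\ell=\ell(t)=t^{5/9}$ and
\begin{align*}
\Phi^+(t,z)&=\log z-\tfrac32\log t+\frac1{\sqrt z}-\frac\ell t\Bigl(\sqrt{\ell^2+z^2}-\ell\Bigr),&&z\ge4,\\
\Phi^-(t,z)&=\log z-\tfrac32\log t-\frac A{\sqrt z}-\frac{z^2}{2t}-\frac{z^2}{\ell(\ell-z)},&&0<z<\ell .
\end{align*}
We measure the size of their slopes by
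\[
\eta^+=\frac1z+\frac\ell t,\qquad \eta^-=P+Q+\frac\ell t,\qquad\text{where}\quad P=\frac1z+\frac A{2z^{3/2}},\quad Q=\frac\ell{(\ell-z)^2}.
\]
The exponent $5/9$ is chosen so that $\ell^{-2}=(\ell/t)^{5/2}=t^{-10/9}$, which is summable.

\begin{lem}\label{lem:phases}
There are absolute constants $c_0,C>0$, and a constant $C_A$ depending only on $A$, such that at every point where $\eta=\eta^\pm\le1$,
\begin{gather}
\pm\mathcal R\Phi^\pm\ge c_0\eta^{5/2}-C_At^{-10/9},\label{eq:margin}\\
|\partial_z^k\Phi^\pm|\le C\eta^k\quad(k=1,2,3),\qquad|\Phi^\pm_{tz}|+|\Phi^\pm_{tzz}|\le C\eta^3.\label{eq:derivs}
\end{gather}
If $\eta^\pm(t,z)\le c_0$, then $\eta^\pm$ stays within a factor $2$ of $\eta^\pm(t,z)$ on the box $|t'-t|\le1$, $|z'-z|\le c_0/\eta^\pm(t,z)$.
\end{lem}

\begin{proof}
We use twice Young's inequality in the form $t^{-1}z^{-1/2}\le\frac1{16}z^{-5/2}+Ct^{-5/4}$.

\smallskip\noindent\emph{Step 1. The function $\Phi^+$.} Let $\Gamma=\sqrt{1+z^2/\ell^2}$ and $G=\ell^2(\Gamma-1)/t$. Then $G_z=z/(t\Gamma)$, $G_{zz}=1/(t\Gamma^3)$ and
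\[
-G_t-\tfrac12G_z^2=\frac{\ell^2}{t^2}(\Gamma-1)^2\Bigl(\frac{2\Gamma+1}{2\Gamma^2}-\frac5{9\Gamma}\Bigr)\ge\frac49\,\frac{\ell^2}{t^2}\Bigl(1-\frac1\Gamma\Bigr)^2 .
\]
A direct computation gives
\[
\mathcal R\Phi^+=\frac{z^{-5/2}-z^{-3}}8-\frac1{2t\Gamma\sqrt z}+\Bigl(-G_t-\tfrac12G_z^2\Bigr)-\frac1t\Bigl(\frac32-\frac1\Gamma-\frac1{2\Gamma^3}\Bigr).
\]
For $z\ge4$, the first two terms add up to at least $\frac1{32}z^{-5/2}-Ct^{-5/4}$. The last bracket is at most $\frac52(1-1/\Gamma)$, so the last two terms add up to at least $-C\ell^{-2}$. This proves \eqref{eq:margin}. The bounds \eqref{eq:derivs} follow by differentiating $G_z=\frac\ell t\,\frac{z/\ell}{\Gamma}$, since $1/\ell\le\ell/t\le\eta$ and $1/t\le\eta^2$.

\smallskip\noindent\emph{Step 2. The function $\Phi^-$.} Let $E=z^2/(\ell(\ell-z))=\ell/(\ell-z)-1-z/\ell$. Then
\[
E_z=Q-\frac1\ell\in\Bigl[0,\frac{2zQ}\ell\Bigr],\qquad E_{zz}=2Q^{3/2}\ell^{-1/2},\qquad E_t=-\frac{5z}{9t}E_z .
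\]
Since $\Phi^-_z=P-z/t-E_z$, we find
\[
-\mathcal R\Phi^-=\frac A8z^{-5/2}+\frac{A^2}8z^{-3}-\frac A{2t\sqrt z}+\frac{E_z^2-E_{zz}}2-PE_z+\frac{4z}{9t}E_z .
\]
By Young's inequality, $\frac12(E_z^2-E_{zz})\ge\frac14Q^2-C\ell^{-2}$. As $\eta\le1$ forces $z\ge1$, we also have $PE_z\le2(1+A)Q/\ell\le\frac18Q^2+C_A\ell^{-2}$. Hence
\[
-\mathcal R\Phi^-\ge\tfrac1{16}z^{-5/2}+\tfrac18(Az^{-3/2})^2+\tfrac18Q^2-C_At^{-10/9},
\]
which implies \eqref{eq:margin} because each term of $\eta$ is at most $1$.

Each derivative in $z$ multiplies $P$ by $O(1/z)$ and $Q$ by $O(1/(\ell-z))$. Moreover $1/z\le P$, $1/(\ell-z)\le Q$, $z/t\le\eta$ and $1/t\le\eta^2$. Together with the formula for $E_t$, this gives \eqref{eq:derivs}.

Finally, on the box of the statement, the quantities $t$, $z$ and (for $\eta^-$) $\ell-z$ vary by a factor $1+O(c_0)$. The last assertion follows after decreasing $c_0$.
\end{proof}

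\subsection{Super- and subsolutions}
We attach $\Phi^\pm$ to a boundary located at $cn+b_n$. The sign $\iota$ below selects the side of the boundary on which we work: ahead of it for the equation, and behind it for the branching random walk.

\begin{prop}\label{prop:barriers}
There are constants $A,K,T,C,z_+,z_-\ge1$ and $c_1,\eps_0\in(0,1]$, depending only on the model, with the following property. Let $\iota\in\{-1,1\}$, $t_0\ge T$, and let $(b_n)_{n\ge0}$ satisfy $\sum_n|b_{n+1}-b_n|^{5/3}\le\eps_0$. Set $t_n=t_0+n$,
\[
z_n(x)=\frac{\iota\,(x-cn-b_n)}\sigma,\qquad I_n=\Bigl\{x:\ z_-\le z_n(x)\le\ell(t_n)-\sqrt{\ell(t_n)/K}\Bigr\}.
\]
Then there are functions $u_n^\pm:\RR\to\RR_+^p$ such that:
\begin{enumerate}[(a)]
\item $\MM u_n^+(x)\le u_{n+1}^+(x)$ whenever $z_{n+1}(x)\ge z_+$. For all $x$, each coordinate of $u_n^+(x)$ is within a factor $C$ of $\exp\bigl(-s(x-cn)+\beta\Phi^+(t_n,z_n(x)\vee z_+)\bigr)$.
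\item $\MM u_n^-(x)\ge\exp\bigl(c_1z_{n+1}(x)^{-5/2}\bigr)u^-_{n+1}(x)$ for $x\in I_{n+1}$. The function $u_n^-$ vanishes outside $I_n$, and on $I_n$ each of its coordinates is within a factor $C$ of $\exp\bigl(-s(x-cn)+\beta\Phi^-(t_n,z_n(x))\bigr)$.
\end{enumerate}
The function $u_0^-$ depends on the sequence $(b_n)$ only through $b_0$.
\end{prop}

\begin{proof}
Let $\Theta$ be given by Lemma~\ref{lem:local}, choose $K\ge1$ with $\beta K/\sigma\ge\Theta+s+1$, and define $z_-$ by $P(z_-)=K$. Thus $I_n$ is the set where $P\le K$ and $Q\le K$. We will choose successively a threshold $\eta_0$, the constant $A$, a constant $C_1$, and finally $z_+$, $T$ and $\eps_0$. Put $\Delta_n=|b_{n+1}-b_n|$ and
\[
\rho_n=C_1\sum_{k<n}\bigl(t_k^{-10/9}+\Delta_k^{5/3}\bigr),\qquad \varphi_n^\pm(y)=\beta\,\Phi^\pm\Bigl(t_n,\frac{\iota(y-b_n)}\sigma\Bigr)\pm\rho_n .
\]
We define $u_n^-(x)=\mathcal U[\varphi_n^-](x-cn)$ on $I_n$, and $u_n^-=0$ elsewhere. We define $u_n^+(x)=\mathcal U[\varphi_n^+](x-cn)$ on $\{z_n\ge z_+/2\}$, and extend it continuously so that $e^{sx}u_n^+(x)$ is constant on the complementary half-line. The sequence $\rho_n$ is bounded, and so are the first two derivatives of $\varphi_n^\pm$ on these sets. This gives the estimates on the size of $u_n^\pm$.

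Fix $n$ and $x$ as in (a) or (b), and write $y=x-c(n+1)$, $z=z_{n+1}(x)$ and $\eta=\eta^\pm(t_{n+1},z)$.

\smallskip\noindent\emph{Step 1. Small slopes: $\eta\le\eta_0$.} For $u^+$ this is the only case, if $z_+$ and $T$ are large. In this step, the constant $C$ and the implied constants do not depend on $A$.

By Lemma~\ref{lem:phases}, for small $\eta_0$, Lemma~\ref{lem:expansion} applies to $u_n^\pm(cn+\cdot)$ at $y$, with $C\eta$ in place of $\eta$. Indeed, the interval required there has length $O(\eta^{-1/2})$, so it lies in the box of Lemma~\ref{lem:phases}. For $u^-$, we have $P,Q\le2\eta_0<K$ on this box, so the interval lies in the support. For $u^+$, the interval lies in the region where $u_n^+$ is given by $\mathcal U[\varphi_n^+]$. The additional hypothesis of Lemma~\ref{lem:expansion} holds for $u^+$ because $|(\varphi_n^+)'|\le\delta$ and $|\chi_i(\varphi_n^+)''|\le1/4$ on that region when $z_+$ and $T$ are large.

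By \eqref{eq:derivs}, the first and second derivatives of $\varphi^\pm_{n+1}-\varphi^\pm_n$ at $y$ are $O(\eta^3+\Delta_n\eta)$. The mean value theorem then provides $t'\in[t_n,t_{n+1}]$ such that
\[
\log\frac{\mathcal U[\varphi^\pm_{n+1}](y)_i}{\mathcal U[\varphi^\pm_n](y)_i}=\beta\Phi^\pm_t(t',z)\pm(\rho_{n+1}-\rho_n)+O(\eta^3+\Delta_n\eta).
\]
By \eqref{eq:H} and \eqref{eq:derivs}, we also have $\mathcal H\varphi_n^\pm(y)=\frac\beta2\bigl(\Phi^\pm_{zz}+(\Phi^\pm_z)^2\bigr)(t',z)+O(\eta^3)$. Combining these estimates with Lemma~\ref{lem:expansion}, and then using \eqref{eq:margin},
\begin{align*}
\pm\log\frac{u_{n+1}^\pm(x)_i}{\MM u_n^\pm(x)_i}
&\ge\pm\beta\,\mathcal R\Phi^\pm(t',z)+\rho_{n+1}-\rho_n-C(\eta^3+\Delta_n\eta)\\
&\ge3c_1\eta^{5/2}-\beta C_At_n^{-10/9}+C_1\bigl(t_n^{-10/9}+\Delta_n^{5/3}\bigr)-C(\eta^3+\Delta_n\eta),
\end{align*}
for an absolute constant $c_1\in(0,1]$. We fix $\eta_0$, independently of $A$, so that $C\eta_0^{1/2}\le c_1$. By Young's inequality, $C\Delta_n\eta\le c_1\eta^{5/2}+C'\Delta_n^{5/3}$. With $C_1=\beta C_A+C'$, the right-hand side is at least $c_1\eta^{5/2}\ge c_1z^{-5/2}$, as required.

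\smallskip\noindent\emph{Step 2. Large slopes: $\eta>\eta_0$, for $u^-$.} Let $\eps$ and $r$ be given by Lemma~\ref{lem:local} for
\[
J=\Bigl\{\theta:\ \frac{\beta\eta_0}{2\sigma}\le|\theta-s|\le\frac{2\beta K}\sigma\Bigr\}.
\]
They do not depend on $A$. We write $o(1)$ for a quantity which is uniformly small when first $A$, and then $T$ and $1/\eps_0$, are taken large.

Note that $1/z_-=o(1)$ and $\rho_{n+1}-\rho_n=o(1)$. At times in $[t_n,t_{n+1}]$, and within a bounded distance of the set $\{P,Q\le K\}$, the formulas in the proof of Lemma~\ref{lem:phases} give
\[
\Phi_z^-=P-Q+o(1),\qquad \min\{P,Q\}=o(1),\qquad |\Phi^-_{zz}|+|\Phi^-_t|+|\Phi^-_{tz}|=o(1).
\]
(For the second estimate, distinguish between the two halves of $(0,\ell)$.) Since $\eta>\eta_0$, it follows that $\theta:=s-(\varphi_{n+1}^-)'(y)$ belongs to $J$, and that for $|h|\le r$,
\[
\mathcal U[\varphi_n^-](y+h)_i=e^{-sy+\varphi^-_{n+1}(y)}\,e^{o(1)-\theta h}\,\zeta_i(\theta).
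\]

It remains to check that $y+H_\theta\subset I_n-cn$. The endpoints of $I_n-cn$ and those of $I_{n+1}-c(n+1)$ differ by $o(1)$, and $y$ belongs to the latter interval. The inclusion is therefore clear unless $y$ is within distance $r+1$ of an endpoint. In that case $|\Phi_z^-|=K+o(1)$, and $\varphi_{n+1}^-$ increases towards the inside of the interval. By the choice of $K$, we have $\theta\ge\Theta$ near the right endpoint and $\theta\le-\Theta$ near the left one. Thus $H_\theta$ points inwards, and the inclusion holds again.

Lemma~\ref{lem:local} now gives $\MM u_n^-(x)\ge e^{\eps-o(1)}u^-_{n+1}(x)$. This proves (b), after replacing $c_1$ by $\min\{c_1,\eps/2\}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:delay} and~\ref{thm:delayBRW}}\label{sec:delay}

All the sequences $(b_n)$ used below satisfy $\sum_n|b_{n+1}-b_n|^{5/3}\le Ct_0^{-2/3}$. We fix $t_0$ so large that Proposition~\ref{prop:barriers} applies to them and that
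\begin{equation}\label{eq:t0}
\beta\Bigl(\frac{\ell(t)}t+\sqrt{\frac K{\ell(t)}}\Bigr)\le\frac{s\sigma}2\qquad\text{for all }t\ge t_0 .
\end{equation}
Constants may now depend on $t_0$ and on the initial condition.

\subsection{The integrodifference equation}
We prove the upper bound first. It shows that competition is negligible ahead of $x_n^*$, which is where the subsolution lives.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
\emph{Step 1. Upper bound.} Take $\iota=1$ and $b_n=-\frac{3\beta}{2s}\log t_n$. With $z=z_n(x)$, we have
\[
e^{-s(x-cn)}\,t_n^{-3\beta/2}=e^{-s\sigma z}\qquad\text{and}\qquad\sigma z=x-x_n^*+O(1).
\]
Hence $u_n^+\ge C^{-1}\one$ where $z\le z_+$, and $|u_n^+|\le Cz^\beta e^{-s\sigma z}$ where $z\ge z_+$. Choose $B$ so large that $u_0\le Bu_0^+$ and that $Bu_n^+\ge(\sup|F|)\one$ on $\{z_n\le z_+\}$ for all $n$. Since $u_{n+1}\le\MM u_n$, Proposition~\ref{prop:barriers}(a) gives $u_n\le Bu_n^+$ for all $n$, by induction. This is the upper bound of the theorem. It implies $|u_n(x)|\le Ce^{-s(x-x_n^*)/2}$ for all $x$, and so
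\begin{equation}\label{eq:smallcomp}
|\DD u_n(x)|\le Ce^{-s(x-x_n^*)/2},\qquad x\in\RR,\ n\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 2. Lower bounds.} Take $\iota=1$ and $b_n=L-\frac{3\beta}{2s}\log t_n$. Let $n\geq1$, $x\in I_{n+1}$ and $z=z_{n+1}(x)$. By \eqref{eq:smallcomp} and Assumption~\ref{asu:second}(3), we can fix $L$ so large that
\[
g(|\DD u_n(x)|)\ge1-Ce^{-\nu s(L+\sigma z)/2}\ge\exp(-c_1z^{-5/2}).
\]
By Lemma~\ref{lem:fill}(i), $u_1\ge au_1^-$ for some $a>0$. By \eqref{eq:IDE} and Proposition~\ref{prop:barriers}(b), it follows by induction that $u_n\ge au_n^-$ for all $n\ge1$.

For $n$ large, the set $\{z_-\le z_n\le2\sqrt n/\sigma\}$ is contained in $I_n$, and on it $\Phi^-(t_n,z)=\log z-\frac32\log t_n+O(1)$. This proves the last inequality of the theorem for $n$ large and $y_*\le y\le\sqrt n$, where $y_*$ is a constant. Lemma~\ref{lem:fill}(iii), applied with $y_n=x_n^*+y_*$, then bounds $u_n$ from below on $[0,x_n^*+y_*]$. The remaining finitely many values of $n$ are covered by Lemma~\ref{lem:fill}(i), and negative $x$ by reflection.
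\end{proof}

\subsection{The branching random walk}
Fix a horizon $N\ge1$ and set $\tau_n=t_0+\min\{n,N-n\}$ for $0\le n\le N$. Then $\sum_{n\le N}\tau_n^{-2}\le C$ and $\tau_0=\tau_N=t_0$. The sequences $(b_n)$ are kept constant after time $N$. No constant below depends on $N$, $L$ or $B$.

\begin{proof}[Proof of Theorem~\ref{thm:delayBRW}]
\emph{Step 1. Upper bound.} Take $\iota=-1$ and
\[
b_n=L+\frac2s\log\tau_n-\frac{3\beta}{2s}\log t_n,
\]
with $L$ large. With $z=z_n(x)\ge z_+$, we have $|u_n^+(x)|\le Ce^{-sL}\tau_n^{-2}z^\beta e^{s\sigma z}$. On the support of $Z_0$ we have $z_0(x)=L/\sigma+O(1)\ge z_+$. As $\Phi^+(t,z)\ge-\frac32\log t-z\ell/t$, it follows from \eqref{eq:t0} that $Z_0\le Ce^{sL/2}u_0^+$.

Let $\widehat Z$ be the process in which the couples of generation $n$ lying in $\{z_n<z_+\}$ are removed as soon as they are formed. By Lemma~\ref{lem:LLN}(i), Proposition~\ref{prop:barriers}(a) and induction, $\EE\widehat Z_n\le Ce^{sL/2}u_n^+$ for all $n$.

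The processes $Z$ and $\widehat Z$ coincide up to time $N$ unless, for some $n<N$, a child of a couple of $\widehat Z_n$ lands in $\{z_{n+1}<z_+\}$. If the parents are at a site where $z_n=z$, this requires a jump larger than $\sigma z-C$, which has probability at most $Ce^{-(s+\delta)\sigma z}$. Therefore
\[
\PP(X_N>cN+b_N)\le Ce^{-sL/2}\sum_{n<N}\tau_n^{-2}\sum_{x\in\ZZ:\,z_n(x)\ge z_+}z_n(x)^\beta e^{-\delta\sigma z_n(x)}\le Ce^{-sL/2}.
\]
Since $cN+b_N\le x_N^*+L+C$, the upper tail of $X_N-x_N^*$ is tight.

\smallskip\noindent\emph{Step 2. Lower bound from a large initial population.} Take $\iota=-1$ and
\[
b_n=-\frac2s\log\tau_n-\frac{3\beta}{2s}\log t_n .
\]
On $I_n$ we have $\Phi^-(t,z)\ge-\frac32\log t-A-z(\ell/t+\sqrt{K/\ell})$. By \eqref{eq:t0}, this gives $u_n^-(x)\ge C^{-1}\tau_n^2e^{s\sigma z_n(x)/2}\one$ on $I_n$.

Let $n<N$, $x\in I_{n+1}\cap\ZZ$, $z=z_{n+1}(x)$ and $\eps=c_1z^{-5/2}/4$. Some site of $I_n$ is within distance $2$ of $x-c$, so that
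\[
\min_j\DD u_n^-(x)_j\ge C^{-1}\tau_n^2e^{s\sigma z/2}.
\]
By Lemma~\ref{lem:LLN}(ii), on $\{Z_n\ge Bu_n^-\}$ we have $W_{n+1}(x)\ge(1-\eps)B\,\DD u_n^-(x)$, except with conditional probability at most $CB^{-1}\tau_n^{-2}z^5e^{-s\sigma z/2}$. When this inequality holds and $B$ is large, the relative error in Assumption~\ref{asu:second}(3) is at most $CB^{-\nu}e^{-\nu s\sigma z/2}\le\eps$. Proposition~\ref{prop:barriers}(b) then gives
\[
Z_{n+1}(x)\ge(1-\eps)^2B\,\MM u_n^-(x)\ge(1-\eps)^2e^{4\eps}Bu_{n+1}^-(x)\ge Bu_{n+1}^-(x).
\]
Summing the exceptional probabilities over $x$ and $n$, we see that if $Z_0\ge Bu_0^-$, then $Z_N\ge Bu_N^-$ with probability at least $1-C/B$. The right endpoint of $I_N$ is $x_N^*+O(1)$. Hence, for $B$ large,
\begin{equation}\label{eq:fromseed}
Z_0\ge Bu_0^-\quad\Longrightarrow\quad\PP(X_N\ge x_N^*-C)\ge1-C/B\quad\text{for all }N\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.} The function $u_0^-$ does not depend on $N$. Let $\mathcal T$ be the first generation that dominates an integer translate $Bu_0^-(\cdot-\mathcal X)$. By Lemma~\ref{lem:seed}, $\mathcal T$ is almost surely finite on $\mathcal S$. Choose $D$ such that
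\[
\PP\bigl(\mathcal S\setminus\{\mathcal T\le D,\ |\mathcal X|\le D\}\bigr)\le1/B .
\]
For $n>D$, we apply the strong Markov property at time $\mathcal T$, and \eqref{eq:fromseed} with $N=n-\mathcal T$. Since $x^*_{n-\mathcal T}\ge x_n^*-cD$ on $\{\mathcal T\le D\}$, we obtain
\[
\PP\bigl(\mathcal S,\ X_n<x_n^*-(1+c)D-C\bigr)\le(C+1)/B .
\]
The finitely many variables $X_n$ with $n\le D$ are finite on $\mathcal S$. As $B$ is arbitrarily large and $\PP(\mathcal S)>0$, the lower tail is tight as well.
\end{proof}

\begin{rem}
Step 2 uses Lemma~\ref{lem:LLN}(ii), and hence square integrable broods. Accordingly, \emph{for the branching random walk, Assumption~\ref{asu:second}(3) includes the condition $\EE V_{ij}^2<\infty$ for all $i,j$}. This condition is a hypothesis of Theorem~\ref{thm:delayBRW} only; Theorem~\ref{thm:speedBRW} needs just first moments.
\end{rem}

\begin{thebibliography}{MSIN11}

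\bibitem[AR09]{AR} L. Addario-Berry and B. Reed. Minima in branching random walks. \emph{Ann. Probab.} 37 (2009), 1044--1079.

\bibitem[A\"{\i}d13]{Ai} E. A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem[Big76]{Bi} J. D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} 8 (1976), 446--459.

\bibitem[BH21]{BH} E. Bouin and C. Henderson. The Bramson delay in a Fisher-KPP equation with log-singular nonlinearity. \emph{Nonlinear Anal.} 213 (2021), 112508.

\bibitem[BHR20]{BHR} E. Bouin, C. Henderson and L. Ryzhik. The Bramson delay in the non-local Fisher-KPP equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 51--77.

\bibitem[Bra78]{Br} M. Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.

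\bibitem[Dal68]{Da} D. J. Daley. Extinction conditions for certain bisexual Galton-Watson branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 315--322.

\bibitem[DHT86]{DHT} D. J. Daley, D. M. Hull and J. M. Taylor. Bisexual Galton-Watson branching processes with superadditive mating functions. \emph{J. Appl. Probab.} 23 (1986), 585--600.

\bibitem[EvS00]{EvS} U. Ebert and W. van Saarloos. Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts. \emph{Physica D} 146 (2000), 1--99.

\bibitem[Eva89]{Ev} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem[FZ12]{FZ} M. Fang and O. Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.} 17 (2012), no. 67.

\bibitem[FVZ22]{FVZ} C. Fritsch, D. Villemonais and N. Zalduendo. The multi-type bisexual Galton-Watson branching process. arXiv preprint, June 2022.

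\bibitem[Gra22]{Gr} C. Graham. The Bramson correction for integro-differential Fisher-KPP equations. \emph{Commun. Math. Sci.} 20 (2022), 563--596.

\bibitem[HNRR13]{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem[Ham74]{Ha} J. M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974), 652--680.

\bibitem[HS09]{HS} Y. Hu and Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem[JST16]{JST} W. Jin, H. L. Smith and H. R. Thieme. Persistence and critical domain size for diffusing populations with two sexes and short reproductive season. \emph{J. Dynam. Differential Equations} 28 (2016), 689--705.

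\bibitem[Kin75]{Ki} J. F. C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem[Kra94]{Kr} U. Krause. Relative stability for ascending and positively homogeneous operators on Banach spaces. \emph{J. Math. Anal. Appl.} 188 (1994), 182--202.

\bibitem[Lui89]{Lui} R. Lui. Biological growth and spread modeled by systems of recursions. I. Mathematical theory. \emph{Math. Biosci.} 93 (1989), 269--295.

\bibitem[MI13]{MI} T. E. X. Miller and B. D. Inouye. Sex and stochasticity affect range expansion of experimental invasions. \emph{Ecol. Lett.} 16 (2013), 354--361.

\bibitem[MSIN11]{MSIN} T. E. X. Miller, A. K. Shaw, B. D. Inouye and M. G. Neubert. Sex-biased dispersal and the speed of two-sex invasions. \emph{Amer. Nat.} 177 (2011), 549--561.

\bibitem[SKN18]{SKN} A. K. Shaw, H. Kokko and M. G. Neubert. Sex difference and Allee effects shape the dynamics of sex-structured invasions. \emph{J. Anim. Ecol.} 87 (2018), 36--46.

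\bibitem[Wei82]{We} H. F. Weinberger. Long-time behavior of a class of biological models. \emph{SIAM J. Math. Anal.} 13 (1982), 353--396.

\end{thebibliography}
\end{document}
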